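\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\LR}{L^2(\R^3)}
\newcommand{\ad}{a^\dagger}
\newcommand{\hp}{H_{\rm p}}
\newcommand{\hf}{H_{\rm f}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{\sc A short proof of the absence of ground states
for the Nelson model with variable mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent keywords: Nelson model, variable mass, soft bosons, ground states

\begin{abstract}
\noindent
G\'erard, Hiroshima, Panati and Suzuki proved by functional integration that
the Nelson Hamiltonian with a small short range variable mass has no ground
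state. Their theorem is derived here from the canonical commutation relations
by testing the eigenvalue equation against one explicit vector. The argument
excludes all eigenvalues, and the particle need not be confined.
\end{abstract}

\section{Introduction}
\subsection{Preliminaries}
A particle coupled to a massless field can bind infinitely many bosons at a
finite cost in energy, and its state of lowest energy may then fail to lie in
Fock space. For the Nelson model \cite{N} in three dimensions this was proved by
L\H{o}rinczi, Minlos and Spohn \cite{LMS} with path measures, and by
Derezi\'nski and G\'erard \cite{DG} with the pull-through formula. Hirokawa
\cite{H} and Panati \cite{P} treated potentials that do not confine. Earlier,
Arai, Hirokawa and Hiroshima \cite{AHH} had given conditions for the absence of
ground states and other eigenvectors in generalized spin-boson models.

On a static space-time the boson mass depends on position. G\'erard, Hiroshima,
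Panati and Suzuki \cite{GHPS} studied the dispersion relation $\sqrt{-\Delta+v}$
with $v=\kappa w$ and $w(x)=O(|x|^{-\beta})$, $\beta>3$. In their Hamiltonian
$H$, plane waves are replaced by the generalized eigenfunctions $\Psi(k,x)$ of
$-\Delta+v$. There are constants $\kappa_0,C_0>0$ such that
\begin{equation}\label{close}
|\Psi(k,x)-e^{ikx}|\le \kappa C_0\langle x\rangle^{-1}
\qquad(0<\kappa\le\kappa_0),
\end{equation}
where $\langle x\rangle=(1+|x|^2)^{1/2}$. Their main result
\cite[Theorem 4.7]{GHPS} concerns a nonnegative charge distribution and an
external potential growing at least like $|x|^{2q}$. It states that $H$ has no
ground state if
\begin{equation}\label{old}
\kappa\le\kappa_0,\qquad \frac1{q+1}+\kappa C_0(\kappa C_0+2)<1 .
\end{equation}
The sequel \cite{GHPS2} treats variable metrics and more slowly decaying
masses. It has a different coupling and again uses path measures.

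We give a short proof of \cite[Theorem 4.7]{GHPS} in a stronger form. If
$\kappa\le\kappa_0$ and $\kappa C_0<1$, then $H$ has no eigenvalue, for any
particle Hamiltonian that is bounded below (Theorem \ref{main}).

\subsection{Strategy}
Suppose that $H\psi=E\psi$, and call a boson \emph{soft} if $|k|\le\eps$. Let
$P$ project onto the states without soft bosons. We remove the soft bosons from
$\psi$ and then create a single one, with a normalized wave function $f$. The
commutation relations give
\[
(H-E)\,\ad(f)P\psi=\sigma\, m(x)P\psi+r .
\]
Here $\sigma$ is the size of the coupling to the soft modes, and $m(x)$ is an
average of $\Psi(k,x)$ over $|k|\le\eps$. The remainder $r$ has norm $O(\sigma)$
and contains at least one soft boson. The left side is orthogonal to $\psi$, and
$(\psi,r)=o(\sigma)$ because $P\psi\to\psi$. Hence $(\psi,m\psi)\to0$. This is
impossible, since $\Re\Psi(k,x)$ stays positive as $k\to0$.

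The closest earlier work, and the shortest method we know of, is the
pull-through argument of \cite{DG}; see also \cite{AHH,H,P}. We use the same
commutator. In that argument one defines $a(k)\psi$ for almost every $k$, inverts
$H-E+|k|$, and studies the result as $k\to0$. A further lemma is needed to
conclude, because $\psi$ is not known to have finite mean boson number. The
projection $P$ removes all these steps, since $\ad(f)P$ is bounded. As nothing is
inverted, $E$ need not be the bottom of the spectrum. The splitting into soft and
hard modes is itself standard; see for example \cite{F}.

Section 2 defines the model, and Section 3 contains the whole proof. In
\cite{GHPS} the result is deduced from an abstract criterion on paths
\cite[Theorem 4.3]{GHPS}. We do not use it, but for completeness Section 4 gives
a short proof of that criterion too.

\section{The Nelson model with variable mass}
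\subsection{Boson Fock space}
Scalar products are antilinear in the first argument. Let $\mathscr F$ be the
symmetric Fock space over $\LR$, with vacuum $\Omega$. We write $\ad(f)$ for the
creation operator and $a(f)$ for its adjoint, so that $[a(g),\ad(f)]=(g,f)$. Put
$\omega(k)=|k|$ and $\hf=d\Gamma(\omega)$.

For $\eps>0$, the space $\mathscr F$ is the tensor product of the Fock spaces
over the soft modes $L^2(\{|k|\le\eps\})$ and the hard modes
$L^2(\{|k|>\eps\})$. Let $P=P_\eps$ project onto the vacuum of the soft factor.
It multiplies an $n$-boson wave function by $\prod_j1_{\{|k_j|>\eps\}}$, so
dominated convergence gives
\begin{equation}\label{strong}
P_\eps\to1\quad\text{strongly as }\eps\to0 .
\end{equation}
If $h$ is supported in $\{|k|\le\eps\}$, then $\ad(h)$ and $a(h)$ act on the
soft factor only. Thus $P\ad(h)=0$, $a(h)P=0$, and
\begin{equation}\label{number}
\|\ad(h)\zeta\|\le\sqrt{n+1}\,\|h\|\,\|\zeta\|
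\quad\text{if $\zeta$ has at most $n$ soft bosons.}
\end{equation}

\subsection{The Hamiltonian}
The following is assumed throughout.

\begin{assumption}\label{standing}{\bf (Standing assumptions)}
The operator $\hp$ is self-adjoint and bounded below in $\LR$. The cutoff $\chi$
is real, with $\chi/\sqrt\omega,\ \chi/\omega\in\LR$. The function $\Psi(k,x)$
is measurable and $M:=\sup|\Psi|<\infty$. The coupling constant $\alpha$ is real
and nonzero.
\end{assumption}

On $\mathcal H=L^2(\R^3_x;\mathscr F)$ define
\begin{equation}\label{ham}
H=\hp+\hf+\ad(g_x)+a(g_x),\qquad
g_x=u\,\overline{\Psi(\cdot,x)},\quad u=\frac{\alpha\chi}{\sqrt{2\omega}} .
\end{equation}
For $\hp=-\frac12\Delta+V$ this is the operator $H$ of
\cite[Section 2.4]{GHPS}, up to the unitary map that divides by the ground state
of $\hp$. The condition $\alpha\ne0$ is tacit there.

The interaction is $\hf^{1/2}$-bounded because $u,\,u/\sqrt\omega\in\LR$. By the
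Kato--Rellich theorem, $H$ is self-adjoint on $D(\hp)\cap D(\hf)$ and bounded
below, and the vectors of this domain with finitely many bosons form a core.

Let $\xi\in D(H)$ and let $f\in\LR$ have bounded support. The commutation
relations give
\begin{equation}\label{ccr}
H\ad(f)\xi=\ad(f)H\xi+\ad(\omega f)\xi+(g_x,f)\xi
\end{equation}
in each $n$-boson component. If $\ad(f)\xi$, $\ad(f)H\xi$ and $\ad(\omega f)\xi$
have finite norm, pairing with the core shows that $\ad(f)\xi\in D(H)$ and that
\eqref{ccr} holds in $\mathcal H$.

\section{Infrared divergence and absence of eigenvalues}
\subsection{Abstract theory of the absence of eigenvalues}
Put $\sigma=\sigma_\eps=\|1_{\{|k|\le\eps\}}u\|$.

\begin{theorem}\label{abstract}
Suppose that
\begin{description}
\item[(1)] $\sigma_\eps\ge c\eps$ for some $c>0$ and all small $\eps$;
\item[(2)] $\liminf_{k\to0}\Re\Psi(k,x)>0$ for every $x$.
\end{description}
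Then $H$ has no eigenvalue.
\end{theorem}

\begin{proof}
Let $H\psi=E\psi$ with $\|\psi\|=1$, and set
\[
\xi=P\psi,\qquad s_x=1_{\{|k|\le\eps\}}g_x,\qquad
f=\sigma^{-1}1_{\{|k|\le\eps\}}u .
\]
Then $\|s_x\|\le M\sigma$ and $\|f\|=1$. The projection $P$ commutes with $\hp$,
with $\hf$ and with the hard part of the interaction. Hence $\xi\in D(H)$ and
\[
(H-E)\xi=[H,P]\psi=\ad(s_x)P\psi-Pa(s_x)\psi .
\]
This vector has at most one soft boson. Its norm is at most $2M\sigma$, since
$\ad(s_x)P$ and its adjoint have norm at most $M\sigma$. By \eqref{number} we may
therefore apply \eqref{ccr}, which gives
\begin{equation}\label{key}
(H-E)\ad(f)\xi=\sigma m_\eps\xi+r,
\end{equation}
where
\[
m_\eps(x)=\int\Psi(k,x)|f(k)|^2dk,\qquad r=\ad(\omega f)\xi+\ad(f)(H-E)\xi .
\]
We have $Pr=0$, and $\|r\|\le\eps+2\sqrt2M\sigma\le(c^{-1}+3M)\sigma$ by
\eqref{number} and (1).

The left side of \eqref{key} is orthogonal to $\psi$, so
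$\sigma(\psi,m_\eps\xi)=-(\psi-\xi,r)$. Since $|m_\eps|\le M$, we obtain from
\eqref{strong} that
\[
|(\psi,m_\eps\psi)|\le(c^{-1}+4M)\,\|\psi-P_\eps\psi\|\longrightarrow0
\qquad(\eps\to0).
\]
But $m_\eps(x)$ is an average of $\Psi(k,x)$ over $|k|\le\eps$. Along
$\eps=1/n$, Fatou's lemma and (2) give
\[
\liminf\Re(\psi,m_\eps\psi)\ge
\int\liminf\Re m_\eps(x)\,\|\psi(x)\|_{\mathscr F}^2\,dx>0,
\]
a contradiction.
\end{proof}

\subsection{Absence of eigenvalues for short range potentials}
It remains to check (1) and (2) under the hypotheses of \cite{GHPS}.

\begin{assumption}\label{charge}{\bf (Nonnegative charge)}
The inverse Fourier transform $\check\chi$ is nonnegative and not zero.
\end{assumption}

If $\check\chi$ is integrable, then $\chi$ is continuous with $\chi(0)>0$, and
(1) is immediate. In general $\check\chi$ is a positive tempered measure, and
this is enough.

\begin{lemma}\label{ir}
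Assumption \ref{charge} implies condition (1) of Theorem \ref{abstract}.
\end{lemma}

\begin{proof}
Let $\theta=b*b$, where $b\in C_0^\infty(\{|k|<1/2\})$ is even, nonnegative and
not zero. Then $\hat\theta\ge0$ and $\hat\theta(0)>0$. The Schwarz inequality
gives
\[
\int\hat\theta(\eps x)\,\check\chi(dx)
=\eps^{-3}\int\chi(k)\theta(k/\eps)\,dk
\le\frac{\sqrt2\,\|\sqrt\omega\,\theta\|}{|\alpha|}\,\frac{\sigma_\eps}{\eps}.
\]
By Fatou's lemma the left side has a positive lower limit as $\eps\to0$.
\end{proof}

\begin{assumption}\label{short}{\bf (Short range mass)}
We have $v=\kappa w$ with $\kappa>0$, where $w$ is real and
$|w(x)|\le C\langle x\rangle^{-\beta}$ for some $\beta>3$. For $k\ne0$, the
function $\Psi$ solves the Lippmann--Schwinger equation
\begin{equation}\label{ls}
\Psi(k,x)=e^{ikx}-\frac1{4\pi}\int\frac{e^{i|k||x-y|}}{|x-y|}\,v(y)\Psi(k,y)\,dy .
\end{equation}
\end{assumption}

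We recall why constants as in \eqref{close} exist. Splitting the integral at
$|x-y|=|x|/2$ shows that
$\frac1{4\pi}\int|w(y)||x-y|^{-1}dy\le C_1\langle x\rangle^{-1}$ for some
$C_1>0$. If $\kappa C_1\le\frac12$, the integral operator in \eqref{ls} thus has
norm at most $\frac12$ on bounded functions. So \eqref{ls} has a unique bounded
solution, and $|\Psi|\le2$. Inserting this bound in \eqref{ls} gives
\eqref{close} with $\kappa_0=1/(2C_1)$ and $C_0=2C_1$. Below, $\kappa_0$ and
$C_0$ may be any constants for which \eqref{close} holds.

\begin{theorem}\label{main}
Suppose Assumptions \ref{charge} and \ref{short}. If $\kappa\le\kappa_0$ and
$\kappa C_0<1$, then $H$ has no eigenvalue. In particular, $H$ has no ground
state under condition \eqref{old}.
\end{theorem}

\begin{proof}
Lemma \ref{ir} gives (1). By \eqref{close},
$\liminf_{k\to0}\Re\Psi(k,x)\ge1-\kappa C_0>0$, which is (2). So Theorem
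\ref{abstract} applies. Finally, \eqref{old} implies $\kappa C_0<1$.
\end{proof}

This completes the proof of the main theorem. We add that the size of $\kappa$
does not matter when the mass is nonnegative.

\begin{corollary}
Suppose Assumptions \ref{standing}, \ref{charge} and \ref{short} with $v\ge0$.
Then $H$ has no eigenvalue.
\end{corollary}

\begin{proof}
Let $k_n\to0$. By \eqref{ls} the bounded functions $\Psi(k_n,\cdot)$ have
uniformly bounded gradients, so a subsequence converges locally uniformly. The
real part $\varphi$ of the limit satisfies
$\varphi=1-(4\pi|x|)^{-1}*(v\varphi)$. Hence $\varphi\in W^{2,3}_{\rm loc}$,
$\Delta\varphi=v\varphi$, and $\varphi\to1$ at infinity. By the strong maximum
principle \cite[Theorem 9.6]{GT}, a nonconstant solution of this equation cannot
attain a nonpositive minimum. Thus $\varphi>0$ everywhere. Since $(k_n)$ was
arbitrary, (2) holds.
\end{proof}

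\section{The criterion on paths}
This section is independent of Section 3. Put
\[
W(x,y,t)=(g_x,e^{-t\omega}g_y),\qquad B_T=\{x\in\R^3:|x|\le T^\lambda\}.
\]
Up to a positive factor and complex conjugation, $W$ is the double potential of
\cite{GHPS}. The next theorem contains \cite[Theorem 4.3]{GHPS}, in which $V$
grows at least like $|x|^{2q}$ and $1/(q+1)<\lambda<1$. As in \cite{LMS,GHPS} we
use the positivity of $e^{-tH}$. In place of path measures we use \eqref{ccr} in
imaginary time and a weighted estimate of Agmon's type \cite{A}.

\begin{theorem}
Let $\hp=-\frac12\Delta+V$ as a form sum, where $V\in L^1_{\rm loc}$ is bounded
below and tends to infinity at infinity. Let $\Psi(k,\cdot)$ be continuous for
almost every $k$, and let $\lambda>0$. Suppose that, for all large $T$ and all
continuous $X:[-T,T]\to B_T$,
\begin{equation}\label{paths}
\int_{-T}^0ds\int_0^Tdt\,W(X_s,X_t,t-s)\ge\varrho(T),
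\end{equation}
where $\varrho(T)\to\infty$. Then $H$ has no ground state.
\end{theorem}

\begin{proof}
The map $x\mapsto g_x\in\LR$ is bounded and continuous. For a step function
$Y:[0,T]\to B_T$ put $U(Y)=\int_0^Te^{-t\omega}g_{Y_t}dt$. Approximating step
functions by continuous paths in $B_T$ that start at $0$, we get
$(U(Y),U(Y'))\ge\varrho(T)$ from \eqref{paths}. If $\mathcal K_T$ denotes the
closed convex hull of the vectors $U(Y)$, it follows that
\begin{equation}\label{hull}
\|h\|^2\ge\varrho(T)\qquad(h\in\mathcal K_T).
\end{equation}
Suppose that $H$ has a normalized ground state $\psi$. Adding a constant to $V$,
we may assume $H\psi=0$. We shall find elements of $\mathcal K_T$ that stay
bounded as $T\to\infty$.

\emph{Step 1: positivity.}
Constant $Y,Y'$ show that $\int_0^T\!\int_0^TW(x,y,s+t)\,ds\,dt$ is real for
large $T$. Differentiating gives $\int_T^{2T}\Im W(x,y,t)\,dt=0$ for large $T$,
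hence for all $T>0$ by analyticity. Summing over dyadic intervals gives
$\int_0^T\Im W\,dt=0$, so $W$ is real.

The closed span of the vectors $e^{-t\omega}g_x$ therefore has a conjugation
that fixes them all. By the spectral theorem it extends to a conjugation of
$\LR$ commuting with $\omega$. In the associated Schr\"odinger representation
$\mathscr F\cong L^2(Q)$, the vacuum is $1$, the interaction is multiplication
by a real function $\Phi$, and $e^{-t\hf}$ preserves positivity
\cite[Chapter I]{S}. By Trotter's formula, so does the semigroup of
$\hp+\hf+\Phi1_{\{|\Phi|\le n\}}$. These operators are uniformly bounded below
and converge to $H$ on $D(H)$. Thus $e^{-tH}$ preserves positivity.

It follows that $(|\psi|,e^{-H}|\psi|)\ge1$, so $|\psi|$ is also a ground state.
Put $\eta=\pi^{-3/4}e^{-|x|^2/2}\,\Omega$ and $\eta_t=e^{-tH}\eta$. For
$0\le t\le T$,
\[
\mu_t(A)=(\eta_{T-t},1_A(x)\eta_t)
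\]
is a positive measure on $\R^3$. Its mass is
$Z_T=(\eta,\eta_T)\ge z:=(\eta,|\psi|)^2>0$.

\emph{Step 2: the one-boson amplitude.}
Let $f\in\LR$ have compact support in $\R^3\setminus\{0\}$. The function
$G(t)=(\eta_{T-t},\ad(e^{-t\omega}f)\eta_t)$ is continuous on $[0,T]$; near
$t=0$ this is seen by moving $\ad$ to the other side. For $0<t<T$, \eqref{ccr}
gives $G'(t)=\int(e^{-t\omega}g_x,f)\,\mu_t(dx)$. Since $\eta$ contains no
bosons, $G(T)=0$ and $|G(0)|\le\|f\|$. Such $f$ are dense, so
\begin{equation}\label{amp}
\Big\|\int_0^Tdt\int e^{-t\omega}g_x\,\mu_t(dx)\Big\|\le1 .
\end{equation}

\emph{Step 3: localization.}
Let $F=e^{\min(|x|,n)}$, so that $|\nabla F|\le F$. As $\hf+\Phi$ is bounded
below, we have for $\zeta\in D(H)$, in the sense of forms,
\begin{align*}
\Re(F^2\zeta,H\zeta)&=(F\zeta,HF\zeta)-\tfrac12\||\nabla F|\zeta\|^2\\
&\ge(F\zeta,(V-C)F\zeta)\ge\|F\zeta\|^2-C'\|\zeta\|^2 .
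\end{align*}
Here $C$ and $C'=\sup_xe^{2|x|}(1+C-V(x))_+$ are finite and independent of $n$.
Thus $\frac d{dt}\|F\eta_t\|^2\le-2\|F\eta_t\|^2+2C'$. Integrating and letting
$n\to\infty$ gives $C'':=\sup_t\|e^{|x|}\eta_t\|^2<\infty$. Hence
\begin{equation}\label{tail}
\mu_t(\R^3\setminus B_T)\le C''e^{-2T^\lambda}.
\end{equation}

\emph{Step 4: conclusion.}
Move the mass of $\mu_t$ outside $B_T$ to the origin and divide by $Z_T$. This
gives probability measures $\nu_t$ on $B_T$. By \eqref{amp} and \eqref{tail},
the vector $h_T=\int_0^Tdt\int e^{-t\omega}g_x\,\nu_t(dx)$ satisfies
\[
\|h_T\|\le z^{-1}\big(1+2M\|u\|C''Te^{-2T^\lambda}\big),
\]
which is bounded in $T$. For every $f\in\LR$,
\[
\Re(f,h_T)\le\int_0^T\max_{x\in B_T}\Re(f,e^{-t\omega}g_x)\,dt
=\sup_Y\Re(f,U(Y)),
\]
where the equality follows from uniform continuity on $[0,T]\times B_T$. By the
Hahn--Banach theorem $h_T\in\mathcal K_T$. This contradicts \eqref{hull} for
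large $T$.
\end{proof}

\end{document}
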